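# A short proof that the random median filter converges to mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laux and Ullrich proved that iterated local medians on a random sample of the torus converge almost surely and uniformly to level set mean curvature flow. Their proof passes through a continuum scheme and rests on isoperimetric inequalities in annuli. We give a direct proof that needs neither. The sample is tested only against quadratic polynomials, and one computation in polar coordinates treats the ball and all annuli at once. Beyond textbook facts, we quote only the well-posedness theory of the limit equation.

## 1. The result

Let $d\ge2$. We identify functions and sets on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with periodic ones on $\mathbb R^d$. The sample $P=P_N\subset\mathbb T^d$ consists of $N$ independent uniform points, or is a Poisson process of intensity $N$. Samples for different $N$ may be coupled in any way.

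Fix deterministic sequences $0<r=r_N\to0$ and $\kappa=\kappa_N\in[0,1)$. The stencil and the time step are
$$
A=\{z\in\mathbb R^d:\kappa r\le|z|<r\},\qquad \tau=c_\kappa r^2,
$$
where
$$
c_\kappa=\frac1{2(d+1)}\,\frac{1-\kappa^{d+1}}{1-\kappa^{d-1}}\in\Big[\frac1{2(d+1)},\frac1{2(d-1)}\Big].
$$

A *median* of $f$ on a nonempty finite set is a number $m$ such that $f\le m$ on at least half of the set and $f\ge m$ on at least half of it. Given $g\in C(\mathbb T^d)$, the median filter is
$$
u_N^0=g,\qquad u_N^{n+1}(x)=\text{a median of $u_N^n$ on }P\cap(x+A),\qquad x\in\mathbb T^d .
$$
Let $u$ be the viscosity solution of level set mean curvature flow,
$$
\partial_tu=F(Du,D^2u),\qquad u(\cdot,0)=g,\qquad F(p,X)=\operatorname{tr}X-\frac{p\cdot Xp}{|p|^2}. \tag{1}
$$

**Theorem.** *Assume that*
$$
\frac{N|A|\,r^2}{\log N}\to\infty . \tag{2}
$$
*Then the following holds almost surely. For large $N$, all the sets $P\cap(x+A)$ are nonempty. For every $g\in C(\mathbb T^d)$, every choice of medians and every $T<\infty$,*
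$$
\sup_{x\in\mathbb T^d}\ \max_{0\le n\tau\le T}\ |u_N^n(x)-u(x,n\tau)|\longrightarrow0\qquad(N\to\infty).
$$

### Previous results

In continuous space, convergence of thresholding schemes, which are median filters applied to sets, is due to Evans [E], Barles and Georgelin [BG], and Ishii, Pires and Souganidis [IPS]. Median schemes for (1) were developed by Oberman [O] and by Esedoḡlu, Guo and Li [EGL]. Krämer and Laux [KL] recently treated a continuous-time version without sampling. Laux and Lelmi [LL] proved convergence of a different scheme on random graphs, based on the graph heat semigroup.

For the scheme above, the best known result is the main theorem of Laux and Ullrich [LU, Theorem 3.14]. It concerns balls, fixed annuli and shrinking annuli ($\kappa\to1$). It states that for each continuous $g$, some sequence $r(N)\to0$ gives almost sure uniform convergence, and that $r\gg N^{-1/(d+2)}\log N$ suffices for Lipschitz $g$.

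To my knowledge, theirs is the only existing proof. It has two halves.

1. Following [IPS], they prove convergence of the continuum scheme, in which medians are taken with respect to Lebesgue measure.
2. They compare the sampled and continuum medians of each continuum iterate by the Dvoretzky–Kiefer–Wolfowitz inequality, and add up the errors. The iterates are not smooth, so this requires a lower bound on the volume where an arbitrary uniformly continuous function is close to its median. That bound uses outer Minkowski content, relative isoperimetric inequalities and a lemma of Ledoux. For shrinking annuli it also uses spherical cap symmetrization.

### What is new

The contribution is a simpler proof. A monotone scheme has to be compared only with smooth test functions, hence only with quadratics. For a quadratic, the expansion that locates the median also shows that raising the level by $\eta r^2$ gains a volume majority of order $\eta r$. Under (2) the sampling noise is $o(r)$, so it cannot overturn this majority.

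The second half above is thereby replaced by a union bound (Lemma 1). The continuum scheme, the moduli of continuity and the geometric measure theory all disappear. Three improvements come at no cost:

- The condition on $r$ does not depend on $g$, so no Lipschitz assumption is needed.
- One null set serves all $g$.
- For balls and fixed annuli, $r\gg(\log N/N)^{1/(d+2)}$ suffices.

Section 5 deduces the statement of [LU]. It also shows that for shrinking annuli the explicit condition must involve the thickness of the annulus, as (2) does.

The limit argument in Section 4 is that of Barles and Souganidis [BS], with the treatment of critical points from [BG]. We prove both. The strategy of using one random event to obtain consistency for all test functions appears in Calder's work on graph $p$-Laplacians [C].

## 2. The sample preserves majorities

Put
$$
\beta=(d+2)\sqrt{\frac{2\log N}{N|A|}} .
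$$
Condition (2) says exactly that $\beta=o(r)$. It also gives $N|A|\to\infty$ and, since $|A|=O(r^2)$, $Nr^4\to\infty$. Hence
$$
1/N=o(\beta|A|),\qquad 1/N=o(r^3). \tag{3}
$$

**Lemma 1.** *Almost surely, for all large $N$, the following holds for every $x\in[0,1]^d$ and every polynomial $q$ of degree at most two with coefficients in $[-N,N]$. If $q\le0$ on a subset of $x+A$ of volume at least $(\frac12+\beta)|A|$, then $q\le r^3$ at more than half of the points of $P\cap(x+A)$.*

Taking $q=0$ shows that all the sets $P\cap(x+A)$ are nonempty.

*Proof.* Write $\#V$ for the number of sample points in $V$. Let $V,W$ be disjoint Borel subsets of a ball of radius $1/3$ such that
$$
|V|\ge\tfrac{1+\beta}2|A|,\qquad |W|\le\tfrac{1-\beta}2|A|. \tag{4}
$$
Then $\mu:=\beta|W|-\frac{\beta}{1+\beta}|V|\le-\frac12\beta^2|A|$. The expectation of $(1+\beta)^{\#W-\#V}$ is $(1+\mu)^N$ for independent points and $e^{N\mu}$ for the Poisson process. By Markov's inequality,
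$$
\Pr[\#V\le\#W]\le e^{N\mu}\le N^{-(d+2)^2}. \tag{5}
$$

Given $x$ and $q$, round the coordinates of $x$ and the coefficients of $q$ to the nearest multiples of $1/N$. Call the results $x'$ and $q'$. With $\delta=\sqrt d/N$, define
$$
A^\pm=\{z:\kappa r\mp\delta\le|z|<r\pm\delta\},
$$
$$
V=(x'+A^-)\cap\{q'\le r^3/2\},\qquad W=(x'+A^+)\setminus V .
$$
The pair $(V,W)$ depends only on $(x',q')$, which takes $O(N^{d+(d+1)(d+2)})=O(N^{(d+2)^2-2})$ values. By (5) and the Borel–Cantelli lemma, almost surely, for all large $N$, every such pair that satisfies (4) has $\#V>\#W$.

We have $x'+A^-\subset x+A\subset x'+A^+$. By (3), for large $N$ and with $C=C(d)$,
$$
|A^+\setminus A^-|\le C/N\le\beta|A|/2,\qquad |q-q'|\le C/N\le r^3/2\ \text{ on }x+A .
$$
So if $x$ and $q$ satisfy the hypothesis of the lemma, then
$$
|V|\ge(\tfrac12+\beta)|A|-|A\setminus A^-|,\qquad
|W|=|A^+|-|V|\le(\tfrac12-\beta)|A|+|A^+\setminus A^-| .
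$$
Thus (4) holds, and $\#V>\#W$. Since $V\subset x+A\subset V\cup W$ and $q\le r^3$ on $V$, the lemma follows. ∎

From now on we fix a realization for which Lemma 1 holds. No other property of the sample is used.

## 3. Consistency

Define
$$
Mf(x)=\min\{c:\ f\le c\text{ at more than half of the points of }P\cap(x+A)\}.
$$
This is the largest median, so $u_N^{n+1}\le Mu_N^n$. For any constant $c$,
$$
f_1\le f_2+c\ \text{ on }x+A\quad\Longrightarrow\quad Mf_1(x)\le Mf_2(x)+c. \tag{6}
$$
Derivatives are measured in operator norm.

**Lemma 2.** *Fix $L\ge1$ and $\eta\in(0,1)$. For all large $N$, the following holds for every $x$ and every smooth $\varphi$ whose derivatives of orders $1,2,3$ are bounded by $L$ on $B_r(x)$. With $p=D\varphi(x)$ and $X=D^2\varphi(x)$:*

*(a)* $\ M\varphi(x)-\varphi(x)\le r^2\big(\tfrac12\|X\|+2\eta\big)$;

*(b)* $\ M\varphi(x)-\varphi(x)\le r^2\big(c_\kappa F(p,X)+2\eta\big)$ *if* $|p|\ge1/L$.

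*Proof.* Constants depend only on $d$ and $L$. By periodicity of $P$ we may assume $x\in[0,1]^d$. Let $a=\frac12\|X\|+\eta$ in case (a), and $a=c_\kappa F(p,X)+\eta$ in case (b). Put
$$
q(y)=p\cdot(y-x)+\tfrac12(y-x)\cdot X(y-x)-ar^2 .
$$
Its coefficients are bounded, and Taylor's formula gives $\varphi\le\varphi(x)+ar^2+q+Lr^3$ on $x+A$.

Let $Z$ be uniformly distributed on $A/r$. The volume fraction of $x+A$ on which $q\le0$ is
$$
\lambda=\Pr\big[\,p\cdot Z+\tfrac r2\,Z\cdot XZ\le ra\,\big]. \tag{7}
$$
We will show that, for some $\gamma=\gamma(d)>0$,
$$
\lambda\ge\tfrac12+\gamma\eta r/L-O(r^{3/2}). \tag{8}
$$
Since $\beta=o(r)$, this gives $\lambda\ge\frac12+\beta$ for large $N$. Lemma 1 then yields $M\varphi(x)\le\varphi(x)+ar^2+(L+1)r^3$, which proves both claims.

*Polar coordinates.* Choose a unit vector $e$ with $p=|p|e$, and write
$$
Z=\rho\,\big(Se+\sqrt{1-S^2}\,\theta\big),\qquad \rho=|Z|,\quad\theta\perp e,\quad|\theta|=1 .
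$$
By rotational symmetry, $\rho,S,\theta$ are independent, and $\theta$ is uniform on the unit sphere of $e^\perp$. The variable $S$ has density $\gamma(1-s^2)^{(d-3)/2}$ on $(-1,1)$, which defines $\gamma$. Its distribution function $\Phi$ is bounded, and smooth near $0$. Therefore
$$
\Phi(s)=\tfrac12+\gamma s+O(|s|^{3/2})\qquad\text{uniformly for }s\in\mathbb R. \tag{9}
$$
For $k>-d$ we have $\mathbb E\rho^k=\frac d{d+k}\,\frac{1-\kappa^{d+k}}{1-\kappa^d}$. In particular, for every $\kappa$,
$$
1\le\mathbb E\rho^{-1}\le\mathbb E\rho^{-3/2}\le4,\qquad
\frac{\mathbb E\rho}{2(d-1)}=c_\kappa\,\mathbb E\rho^{-1}. \tag{10}
$$

*Case (a).* The event in (7) contains $\{S\le\eta r/L\}$. So (8) follows from (9).

*Case (b).* Since $|Z-\rho\theta|\le2\rho|S|$ and $|Z+\rho\theta|\le 2$,
$$
\tfrac12Z\cdot XZ\le\tfrac12\rho^2\,\theta\cdot X\theta+2L\rho|S| .
$$
Dividing by $\rho$, we see that the event in (7) contains the event
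$$
|p|S+2Lr|S|\le rY,\qquad\text{where }\ Y=\frac a\rho-\frac\rho2\,\theta\cdot X\theta .
$$
For large $N$ we have $2Lr\le|p|/2$, and this last event equals
$$
\Big\{S\le\frac{rY}{|p|+2Lr\operatorname{sgn}Y}\Big\}.
$$
The variable $Y$ is independent of $S$, and $|Y|=O(1/\rho)$. Hence (9) and (10) give
$$
\lambda\ge\mathbb E\,\Phi\Big(\frac{rY}{|p|+2Lr\operatorname{sgn}Y}\Big)
=\frac12+\frac{\gamma r}{|p|}\,\mathbb EY+O(r^{3/2}).
$$
Finally, $F(p,X)$ is the trace of $X$ on $e^\perp$, so $\mathbb E[\theta\cdot X\theta]=F(p,X)/(d-1)$. By (10),
$$
\mathbb EY=\big(a-c_\kappa F(p,X)\big)\,\mathbb E\rho^{-1}\ge\eta .
$$
As $|p|\le L$, this proves (8). ∎

## 4. Convergence

### Viscosity solutions

Put $F^*(p,X)=F(p,X)$ for $p\ne0$, and $F^*(0,X)=\max_{|e|=1}F(e,X)$. This function is upper semicontinuous.

A bounded upper semicontinuous function $w$ on $\mathbb T^d\times[0,\infty)$ is a *subsolution* if
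$$
\partial_t\varphi\le F^*(D\varphi,D^2\varphi)\quad\text{at }(x_0,t_0) \tag{11}
$$
whenever $\varphi$ is smooth and $w-\varphi$ has a local maximum at $(x_0,t_0)$ with $t_0>0$. We may always take the maximum to be strict, by adding $|x-x_0|^4+(t-t_0)^2$ to $\varphi$. A function $v$ is a *supersolution* if $-v$ is a subsolution, and a *solution* if it is both.

We quote the following classical theorem [CGG, ES]. For a comparison statement that covers periodic semicontinuous functions, see [GGIS, Theorem 2.1].

**Well-posedness.** *For each $g\in C(\mathbb T^d)$, problem (1) has a unique solution, and it is continuous. If $w$ is a subsolution, $v$ is a supersolution and $w(\cdot,0)\le g\le v(\cdot,0)$, then $w\le v$.*

**Lemma 3** (Barles–Georgelin). *It suffices to check (11) in two cases: when $D\varphi(x_0,t_0)\ne0$, and when $D\varphi$ and $D^2\varphi$ both vanish at $(x_0,t_0)$.*

*Proof.* Let $w-\varphi$ have a strict local maximum at $(x_0,t_0)$. Let $(x_k,y_k,t_k)$ maximize
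$$
w(x,t)-\varphi(y,t)-k|x-y|^4
$$
over a small compact neighbourhood of $(x_0,x_0,t_0)$. As $k\to\infty$ we have $x_k-y_k\to0$, so strictness forces $(x_k,y_k,t_k)\to(x_0,x_0,t_0)$. Varying $y$ gives
$$
D\varphi(y_k,t_k)=4k|x_k-y_k|^2(x_k-y_k).
$$

If $x_k\ne y_k$, apply the first case to the test function $\varphi(x-x_k+y_k,t)$ at $(x_k,t_k)$. This gives the inequality in (11) for $\varphi$ at $(y_k,t_k)$.

If $x_k=y_k$, varying $y$ also gives $D^2\varphi(y_k,t_k)\ge0$, so $F^*(D\varphi,D^2\varphi)\ge0$ there. The second case, applied to $\varphi(y_k,t)+k|x-y_k|^4$, gives $\partial_t\varphi(y_k,t_k)\le0$. So the inequality again holds at $(y_k,t_k)$.

Now let $k\to\infty$. ∎

In particular, allowing $|e|\le1$ in $\operatorname{tr}X-e\cdot Xe$ at critical points, as in [ES, LU], gives the same notion of solution.

### Proof of the Theorem

Clearly $|u_N^n|\le\max|g|$. Define
$$
\overline u(x,t)=\lim_{\varepsilon\downarrow0}\ \sup\big\{u_N^n(y):\ N>1/\varepsilon,\ |y-x|+|n\tau_N-t|<\varepsilon\big\},
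$$
and define $\underline u$ in the same way with an infimum. Then $\overline u$ is bounded and upper semicontinuous, and $\underline u\le\overline u$.

*Step 1: $\overline u(\cdot,0)\le g$.* Let $\psi\ge g$ be smooth and periodic. Lemma 2(a) gives $M\psi\le\psi+C_\psi\tau$ for large $N$. By (6) and induction, $u_N^n\le\psi+C_\psi n\tau$. Hence $\overline u(\cdot,0)\le\psi$, and $\psi$ can be taken uniformly close to $g$.

*Step 2: $\overline u$ is a subsolution.* Suppose that $\overline u-\varphi$ has a strict maximum at $(x_0,t_0)$ over a compact neighbourhood $K\subset\{t>0\}$. Put
$$
m_N=\sup\{u_N^n(x)-\varphi(x,n\tau):\ (x,n\tau)\in K\}.
$$
Choose $(x_N,t_N)\in K$, with $t_N=n_N\tau$, attaining this supremum up to $r^3$.

By the definition of $\overline u$, there is a subsequence along which $\lim m_N\ge(\overline u-\varphi)(x_0,t_0)$. Along it, every limit point of $(x_N,t_N)$ maximizes $\overline u-\varphi$ over $K$. Thus $(x_N,t_N)\to(x_0,t_0)$.

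Let $\varphi_N=\varphi(\cdot,t_N-\tau)$. For large $N$ in the subsequence, $u_N^{n_N-1}\le\varphi_N+m_N$ on $x_N+A$. By (6),
$$
\varphi(x_N,t_N)+m_N-r^3\le u_N^{n_N}(x_N)\le M\varphi_N(x_N)+m_N .
$$
Subtract $\varphi_N(x_N)+m_N$ and divide by $\tau=c_\kappa r^2$. Along the subsequence, this gives
$$
\partial_t\varphi(x_0,t_0)\le\liminf\frac{M\varphi_N(x_N)-\varphi_N(x_N)}{\tau}.
$$
Apply Lemma 2 with $L$ large and $\eta$ arbitrarily small. If $D\varphi(x_0,t_0)\neq0$, part (b) bounds the right side by $F(D\varphi,D^2\varphi)(x_0,t_0)$. If $D^2\varphi(x_0,t_0)=0$, part (a) bounds it by $0$. By Lemma 3, $\overline u$ is a subsolution.

*Step 3: conclusion.* The functions $-u_N^n$ form a median filter started from $-g$. By Steps 1 and 2, $\underline u$ is therefore a supersolution with $\underline u(\cdot,0)\ge g$. Comparison gives $\overline u\le u\le\underline u$, so $\overline u=\underline u=u$.

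Thus $u_N^{n_N}(x_N)\to u(x,t)$ along every subsequence with $(x_N,n_N\tau)\to(x,t)$. Since $u$ is continuous and $\mathbb T^d\times[0,T]$ is compact, the convergence is uniform. The event fixed after Lemma 1 does not depend on $g$, on $T$ or on the choice of medians. ∎

## 5. The statement of Laux and Ullrich

In [LU], $\kappa=\kappa(r)$ is either constant or tends to $1$ as $r\to0$. So $c_{\kappa(r)}$ converges to their constant $c_A$, which is $\frac1{2(d+1)}$ for the ball and $\frac1{2(d-1)}$ for shrinking annuli. They set $h=r^2$ and $Q^N_{h,t}g=u_N^{\lfloor t/h\rfloor}$.

Since $\lfloor t/h\rfloor\tau\to c_At$ uniformly on $[0,T]$, the Theorem shows that under (2), almost surely,
$$
Q^N_{h,t}g(x)\to u(x,c_At)\qquad\text{uniformly on }\mathbb T^d\times[0,T].
$$
This is their conclusion. It remains to compare the hypotheses.

**Existence of $r(N)$.** Take any function $\kappa(r)\in[0,1)$, and let $v_k>0$ be the volume of the stencil of radius $1/k$. Choose $N_1<N_2<\cdots$ such that $Nv_kk^{-2}\ge k\log N$ for all $N\ge N_k$. Put $r(N)=1/k$ for $N_k\le N<N_{k+1}$. Then (2) holds. This proves their first assertion for all three kinds of stencil, with one sequence for all $g$.

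**The explicit regime.** Since $|A|\asymp(1-\kappa)r^d$, condition (2) reads
$$
(1-\kappa)\,Nr^{d+2}\gg\log N .
$$
For balls and fixed annuli, this follows from their condition $r\gg N^{-1/(d+2)}\log N$. It also follows for shrinking annuli with $1-\kappa\gtrsim(\log N)^{-d-1}$. This proves their second assertion, without the Lipschitz assumption.

**Very thin annuli.** The second assertion cannot be read as covering arbitrarily thin annuli, because it is then false. Take $r=N^{-1/(d+3)}$, which satisfies their condition, and $1-\kappa(r)=r^{4(d+3)}=N^{-4}$. The expected number of pairs of sample points whose difference lies in $A$ is at most $N^2|A|=O(N^{-2})$. Almost surely, for large $N$, every sample point then has an empty stencil, and the scheme is undefined. The point count in [LU] takes the stencil to have volume $r^d$. With the true volume, it produces the same factor $1-\kappa$ as (2).
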